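# CONJUGACY DISTINGUISHED SUBGROUPS BY COUNTING EDGES

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Index* (2020): 20E26, 20E08, 20E05

*Keywords*: conjugacy distinguished subgroup, free-by-finite group, pro-$\mathcal C$ topology, groups acting on trees

**Abstract.** Ribes and Zalesskii proved that if $\mathcal C$ is an extension-closed variety of finite groups, then every finitely generated closed subgroup of a free-by-$\mathcal C$ group is conjugacy $\mathcal C$-distinguished. We give a short proof of this theorem, for every $\mathcal C$ and for free groups of any rank. It consists of counting edges of an ordinary tree modulo a prime power. It uses no profinite groups, no virtual retractions and no conjugacy separability theorem.

## 1. Introduction

The subject of this note is whether the finite quotients of a group can detect that an element has no conjugate in a given subgroup.

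Throughout, $\mathcal C$ is a nonempty class of finite groups that is closed under subgroups, quotients and extensions. For a group $G$, let $\mathcal N(G)$ be the set of normal subgroups $N$ with $G/N\in\mathcal C$. The cosets of these subgroups form a basis of the *pro-$\mathcal C$ topology* of $G$, to which the words "open" and "closed" will refer. The group $G$ is *residually $\mathcal C$* if $\bigcap\mathcal N(G)=1$. It is *free-by-$\mathcal C$* if some member of $\mathcal N(G)$ is a free group, of finite or infinite rank.

A subgroup $H$ of $G$ is *conjugacy $\mathcal C$-distinguished* if every $y\in G$ that has no conjugate in $H$ admits some $N\in\mathcal N(G)$ such that $yN$ has no conjugate in $HN/N$. The last condition says that the coset $yN$ misses every conjugate of $H$. So the definition asks exactly that $\bigcup_{g\in G}gHg^{-1}$ be closed.

We give a new proof of the main theorem of [12].

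**Theorem A** (Ribes and Zalesskii). *In a free-by-$\mathcal C$ group $R$, every finitely generated subgroup $H$ that is closed in the pro-$\mathcal C$ topology is conjugacy $\mathcal C$-distinguished.*

The proof in [12] takes place in the pro-$\mathcal C$ completion of $R$. It first shows that $R$ is conjugacy $\mathcal C$-separable, extending results of Stebe [16], Dyer [4], Toinet [17] and Ribes and Zalesskii [11]. That step uses the Dyer–Scott theorem on periodic automorphisms of free groups and a description of centralizers in the completion. The proof then uses a pro-$\mathcal C$ version of M. Hall's theorem, the structure of free pro-$\mathcal C$ products, and a theorem of Zalesskii and Mel'nikov [18] on finite subgroups of profinite groups acting on trees.

Other approaches cover special cases. For the class of all finite groups, Bogopolski and Bux [2] treat free groups by means of coverings. For the same class, Minasyan [9] recently proved that finitely generated subgroups of virtually free groups are virtual retracts. This yields Theorem A for that class when combined with conjugacy separability and Lemma 6 of [12]. Boggi and Zalesskii [1] treat conjugacy of torsion elements cohomologically.

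Our proof has two steps. First we make $H$ a vertex stabilizer for an action of an open subgroup on a tree. Then we show that an element fixing no vertex in that orbit still fixes none modulo a suitable open normal subgroup. This is done by counting, with signs, the edges of an invariant set that a path crosses. We quote only three classical facts.

(I) *A group with a free subgroup of finite index acts on a tree, without inversions and with finite vertex stabilizers* ([7], [13]; see [3], Theorem IV.1.6). This is also an ingredient of the proof in [12].

(II) *A free group is residually a finite $p$-group, for every prime $p$* ([6]).

(III) *If a group acts on a tree without inversions, then an element that fixes no vertex has a unique invariant line, its axis, and acts on it by a nontrivial translation* ([15], Section I.6.4).

Several of the ideas have precedents. The homomorphism in Lemma 2 is the usual intersection number with a set of edges. Lemma 3 is an elementary counterpart of the fact that hyperbolic elements stay hyperbolic on the profinite tree, for which [12] quotes Proposition 2.9 of [10]. Lemma 4 uses the orbit count of Smith theory, and it replaces the fixed point theory of profinite trees in [18]. Lemma 5 is the familiar separability argument of M. Hall [5] and Scott [14]; compare Section 10 of [8]. Our contribution is the direct proofs of Lemmas 3 and 4, and the observation that these lemmas suffice.

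## 2. Counting edges

In this section we compare the fixed vertices of an element with its fixed vertices modulo an open normal subgroup. We assume that $\mathcal C$ contains a nontrivial group. Then it contains all finite $p$-groups for some prime $p$, and in particular arbitrarily large cyclic groups. The first lemma is standard.

**1. Lemma** *If $W$ is an open subgroup of a group $G$, then the pro-$\mathcal C$ topology of $W$ is the one induced from $G$.*

*Proof.* If $N\in\mathcal N(G)$, then $W\cap N\in\mathcal N(W)$. Conversely, let $K\in\mathcal N(W)$ and choose $M\in\mathcal N(G)$ with $M\le W$. The subgroup $K\cap M$ has finitely many conjugates in $G$, all belonging to $\mathcal N(M)$. Their intersection $N$ is normal in $G$ and lies in $K$. Since $M/N$ and $G/M$ are in $\mathcal C$, so is $G/N$. ∎

For the rest of the section, $G$ acts on a tree without inversions. An *edge* is an ordered pair $e=(a,b)$ of adjacent vertices, and $\bar e=(b,a)$ is its reverse. For $y\in G$ and $N\in\mathcal N(G)$, put
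$$\operatorname{Fix}(y,N)=\{u\mid u\text{ is a vertex and }yu\in Nu\}.$$
This set can only shrink when $N$ does. Since $N$ is normal, it contains every vertex fixed by an element of $yN$, and it is contained in $\operatorname{Fix}(y^i,N)$ for every integer $i$.

Let $E$ be a set of edges, and let $e_1,\dots,e_k$ be a path from a vertex $a$ to a vertex $b$. Define
$$E[a,b]=\#\{i\mid e_i\in E\}-\#\{i\mid \bar e_i\in E\}.$$
A backtrack contributes $0$, so this integer does not depend on the path. It is additive for disjoint unions of sets $E$, and
$$E[a,c]=E[a,b]+E[b,c],\qquad (gE)[ga,gb]=E[a,b]\quad(g\in G).$$

**2. Lemma** *Let $E$ be a set of edges invariant under an open subgroup $W$ of $G$, and let $\mathbf Z/m\mathbf Z\in\mathcal C$. Then*

(a) *for $w\in W$, the integer $E[u,wu]$ is the same for all vertices $u$;*

(b) *there is $N\in\mathcal N(G)$ with $N\le W$ such that $E[u,nu]\equiv0\pmod m$ for all $n\in N$ and all vertices $u$. Hence $E[a,nu]\equiv E[a,u]\pmod m$ for every vertex $a$.*

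*Proof.* For vertices $u$ and $v$ we have
$$E[u,wu]=E[u,v]+E[v,wv]+E[wv,wu]=E[v,wv],$$
because $E[wv,wu]=E[v,u]=-E[u,v]$. This proves (a). Call the common value $\varphi(w)$. Then
$$\varphi(ww')=E[v,w'v]+E[w'v,ww'v]=\varphi(w')+\varphi(w).$$
So $\varphi$ induces a homomorphism $W\to\mathbf Z/m\mathbf Z$. By Lemma 1 its kernel contains some $N\in\mathcal N(G)$, which proves (b). ∎

**3. Lemma** *Suppose that $G$ is residually $\mathcal C$ and that edge stabilizers are finite. If $y\in G$ fixes no vertex, then $\operatorname{Fix}(y,N)=\emptyset$ for some $N\in\mathcal N(G)$.*

*Proof.* Let $v$ be a vertex on the axis of $y$, and let $e_1,\dots,e_k$ be the reduced path from $v$ to $yv$. The set
$$\Sigma=\{g\in G\mid ge_1=\bar e_i\text{ for some }i\}$$
is finite. An element commuting with $y$ preserves the axis and the direction of translation, so no element of $\Sigma$ commutes with $y$. Choose $M\in\mathcal N(G)$ containing none of the commutators $[g,y]$ with $g\in\Sigma$, and put $W=\langle y\rangle M$. As $W/M$ is abelian, $W\cap\Sigma=\emptyset$. Thus the orbit $E=We_1$ contains $e_1$ and none of the $\bar e_i$. By Lemma 2(a),
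$$1\le E[u,yu]=E[v,yv]\le k\quad\text{for every vertex }u.$$
Choose $m>k$ with $\mathbf Z/m\mathbf Z\in\mathcal C$, and take $N$ as in Lemma 2(b). For $n\in N$ the integer $E[u,nu]$ is divisible by $m$, while $E[u,yu]$ is not. Hence $yu\notin Nu$. ∎

For a set $B$ of vertices, let $\partial B$ be the set of edges $(a,b)$ with $a\in B$ and $b\notin B$. A path alternately leaves and enters $B$, so for $v\in B$ we have
$$(\partial B)[v,u]=\begin{cases}0&\text{if }u\in B,\\ 1&\text{if }u\notin B.\end{cases}\tag{1}$$

**4. Lemma** *Let $y\in G$ fix a vertex $v$, with $\langle y\rangle\in\mathcal C$. Let $B$ be a set of vertices that contains $v$ and is invariant under $y$ and under some $M\in\mathcal N(G)$. Suppose that $ye\notin Me$ for every $e\in\partial B$. Then $\operatorname{Fix}(y,N)\subseteq B$ for some $N\in\mathcal N(G)$.*

*Proof.* We use induction on the order of $y$. If $y=1$, the hypothesis forces $\partial B=\emptyset$, so $B$ contains every vertex. Otherwise let $p$ be a prime dividing the order of $y$. Then $\mathbf Z/p\mathbf Z\in\mathcal C$, and all congruences below are modulo $p$. Split $\partial B$ into the sets
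$$E=\{e\in\partial B\mid y^pe\in Me\},\qquad E'=\{e\in\partial B\mid y^pe\notin Me\}.$$
Both are invariant under $y$ and $M$.

We deal with $E'$ by induction. The set
$$B'=\{u\mid E'[v,u]\equiv0\}$$
contains $v$, and it is $y$-invariant because $yE'=E'$ and $yv=v$. By Lemma 2(b) it is invariant under some $M'\in\mathcal N(G)$ with $M'\le M$. If $e=(a,b)\in\partial B'$, then $E'[a,b]\ne0$. So $e$ or $\bar e$ lies in $E'$, and therefore $y^pe\notin M'e$. The induction hypothesis, applied to $y^p$, $B'$ and $M'$, gives $N\in\mathcal N(G)$ with
$$\operatorname{Fix}(y,N)\subseteq\operatorname{Fix}(y^p,N)\subseteq B'.\tag{2}$$

We deal with $E$ by counting. The element $y$ permutes the $M$-orbits in $E$. It fixes none of them and $y^p$ fixes them all, so every cycle has length $p$. Choosing one $M$-orbit from each cycle, we obtain an $M$-invariant set $A$ with
$$E=A\sqcup yA\sqcup\dots\sqcup y^{p-1}A.$$
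Shrink $N$ so that Lemma 2(b) holds for $A$ with $m=p$. If $u\in\operatorname{Fix}(y,N)$, then $y^{-i}u\in Nu$ for all $i$. Since $yv=v$, we get
$$E[v,u]=\sum_{i=0}^{p-1}A[v,y^{-i}u]\equiv p\,A[v,u]\equiv0.$$
Also $E'[v,u]\equiv0$ by (2). Hence $(\partial B)[v,u]\equiv0$, and (1) shows that $u\in B$. ∎

## 3. Free-by-finite groups

In this section we turn $H$ into a vertex stabilizer and deduce Theorem A.

**5. Lemma** *Let $H$ be a finitely generated closed subgroup of a free-by-$\mathcal C$ group $R$. There is an open subgroup $G$ of $R$ containing $H$, and an action of $G$ without inversions on a tree $S$, such that*

(a) *$H$ is the stabilizer of a vertex $o$;*

(b) *all edges, and all vertices outside the orbit $Go$, have finite stabilizers.*

*Proof.* Let $R$ act on a tree $T$ as in (I). Choose a vertex $t$ and a finite subtree $D_0$ containing $t$ and its images under a finite generating set of $H$. Then $D=HD_0$ is connected, so it is an $H$-invariant subtree.

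The set $\Sigma=\{r\in R\mid rD_0\cap D_0\ne\emptyset\}$ is finite. As $H$ is closed, there is $N\in\mathcal N(R)$ such that the open subgroup $G=HN$ misses $\Sigma\setminus H$. If $g\in G$ and $gD$ meets $D$, then $hgh'\in\Sigma\cap G\subseteq H$ for some $h,h'\in H$, and so $g\in H$. Thus distinct $G$-translates of $D$ are disjoint, and the stabilizer of $D$ in $G$ is $H$.

Contract each $G$-translate of $D$ to a vertex. This gives a tree $S$ on which $G$ acts, and we let $o$ be the image of $D$. The edges of $S$, and its vertices outside $Go$, are edges and vertices of $T$. So there are no inversions, and (b) holds. ∎

*Proof of Theorem A.* If $\mathcal C$ contains only the trivial group, then the closed subgroup $H$ equals $R$, and there is nothing to prove. So assume that $\mathcal C$ contains a nontrivial group.

Take $G$, $S$ and $o$ as in Lemma 5, and put $X=\bigcup_{g\in G}gHg^{-1}$. The union of the $R$-conjugates of $H$ is a finite union of conjugates of $X$, and the open subgroup $G$ is closed in $R$. By Lemma 1 it therefore suffices to show that $X$ is closed in the pro-$\mathcal C$ topology of $G$.

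Being a subgroup of $R$, the group $G$ has a free subgroup $\Phi\in\mathcal N(G)$. By (II) and Lemma 1, $G$ is residually $\mathcal C$.

The set $X$ consists of the elements of $G$ that fix a vertex of $Go$. Let $y\in G\setminus X$. We shall find $N\in\mathcal N(G)$ with
$$\operatorname{Fix}(y,N)\cap Go=\emptyset.\tag{3}$$
Then no element of $yN$ fixes a vertex of $Go$. So $yN$ is a neighbourhood of $y$ that misses $X$, as required.

*Case* (i). The element $y$ fixes no vertex of $S$. Then (3) follows from Lemma 3.

*Case* (ii). The set $F$ of vertices fixed by $y$ is nonempty. Since $F$ misses $Go$, its vertices have finite stabilizers, and these meet the torsion-free group $\Phi$ trivially. In particular $\langle y\rangle$ embeds in $G/\Phi$, so $\langle y\rangle\in\mathcal C$. The set $B=\Phi F$ is invariant under $y$ and $\Phi$, and it misses $Go$. Hence (3) follows from Lemma 4, with $M=\Phi$ and any $v\in F$, once we check that $ye\notin\Phi e$ for all $e\in\partial B$.

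Suppose that $e=(a,b)\in\partial B$ and $ye\in\Phi e$. Both conditions are preserved when $e$ is translated by an element of $\Phi$, so we may assume that $a\in F$. Write $ye=fe$ with $f\in\Phi$. Then $fa=ya=a$, so $f=1$. It follows that $yb=b$, so $b\in F\subseteq B$. This contradicts $e\in\partial B$. ∎

When $\mathcal C$ is the class of all finite groups, every finitely generated subgroup of a free group is closed, by M. Hall's theorem [5]. By Lemma 1 the same then holds in free-by-finite groups. We thus recover Corollary 4 of [12].

**6. Corollary** *Every finitely generated subgroup of a free-by-finite group is conjugacy distinguished with respect to the class of all finite groups.*

**7. Remark** The hypotheses on $H$ are used only to construct the action in Lemma 5. Closedness cannot be dropped for general $\mathcal C$, as Remark 5 of [12] shows. The rank of $\Phi$ plays no role, because the sets of edges in Section 2 may consist of infinitely many orbits.
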